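\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}[1]{\P\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Stab}{\mathbb S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ZK}{\check{\mathfrak Z}_K}
\newcommand{\sH}{\mathcal H^{d-1}}
\newcommand{\sP}{\mathcal P}
\newcommand{\RM}{\R^d\times\mathsf M_d}
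\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tv}[1]{\|#1\|_{\rm TV}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp error bounds for generalised convex hulls of random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xi_n$ be a uniform sample of size $n$ from a convex body $K$. Kabluchko, Marynych and Molchanov proved that the set of affine maps $h$ with $\Xi_n\subset hK$, magnified $n$ times around the identity, converges in distribution to the zero cell of a Poisson hyperplane process. We show that, in a window of radius $R$, every nonnegative increasing functional has the same expectation on these two random sets up to a factor $e^{\pm cR^2/n}$. No smoothness is assumed, and the order $R^2/n$ is optimal for every $K$. Versions are given for nonconvex sets, nonuniform samples and nonlinear maps. For the maps from an arbitrary closed affine group that do not increase volume, we remove the window. This yields limit theorems with error $O(1/n)$ for the missed volume of the generalised convex hull, for its mean number of vertices, and for the smallest copy of $K$ covering the sample.
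\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a convex body in $\R^d$, $d\geq2$, with the origin in its interior, and let $\HH$ be a family of invertible affine maps which contains the identity. Following Kabluchko, Marynych and Molchanov \cite{KMM}, the $(K,\HH)$-hull of a set $A\subset K$ is
$$
\conv_{K,\HH}(A):=\bigcap_{h\in\HH:\;A\subset hK}hK.
$$
Translations produce the $K$-hull, known as the ball hull if $K$ is a ball, while the full affine group produces the usual closed convex hull.

Let $\Xi_n=\{\xi_1,\dots,\xi_n\}$ consist of independent points, uniformly distributed in $K$. The hull of $\Xi_n$ is determined by the \emph{admissible} maps, meaning those $h$ for which $\Xi_n\subset hK$. Near the identity they are described by the random closed set
$$
\fX_n:=\big\{(x,C)\in\RM:\Xi_n\subset\exp(C)(K+x)\big\},
$$
where $\mathsf M_d$ is the space of real $d\times d$ matrices. Write $V_d$ for the volume, $\sH$ for the Hausdorff measure, and $u(\eta)$ for the outer unit normal, which exists at almost every $\eta\in\partial K$. Let $\sP_K$ be a Poisson process on $(0,\infty)\times\partial K$ with intensity $V_d(K)^{-1}\dd t\,\sH({\rm d}\eta)$, and put
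$$
\ZK:=\bigcap_{(t,\eta)\in\sP_K}\big\{(x,C)\in\RM:-\langle C\eta+x,u(\eta)\rangle\leq t\big\}.
$$
The main result of \cite{KMM}, Theorem~4.1 there, says that $(n\fX_n)\cap\fF$ converges in distribution to $\ZK\cap\fF$ in the Fell topology, provided that $\fF$ is closed, convex and contains the origin.

More is known when $\HH$ consists of translations. The mean number of vertices of the hull has a finite limit, see \cite{FKV} for the disc and \cite{FPV} for smooth planar bodies. The zero cell appears in \cite{RS} for balls and in \cite{MM} for all convex bodies. The latter paper also proves convergence of moments of the intrinsic volumes and, for strictly convex smooth $K$, of the $f$-vector. Vison\`a \cite{Vis} allows $K$ to be a locally finite union of convex bodies and the density to behave like a power of the distance to $\partial K$. Marynych and Sadok \cite{MS} obtain limits for peelings. All these results are limit relations, and we know of no error bound of optimal order for any of them. Beyond translations, the theorem from \cite{KMM} gives no control of admissible maps at a distance much larger than $1/n$ from the identity, and such control is needed to handle the hull itself.

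In this paper the limit theorem is replaced by a two-sided inequality. With $B_R$ denoting the closed centred ball of radius $R$, we prove in Theorem~\ref{thm:main} that
$$
e^{-cR^2/n}\,\E F(\ZK\cap B_R)\;\leq\;\E F\big((n\fX_n)\cap B_R\big)\;\leq\;e^{cR^2/n}\,\E F(\ZK\cap B_R)
$$
for $1\leq R\leq\eps_0n$ and \emph{every} nonnegative increasing functional $F$ on closed sets. The constants $c$ and $\eps_0$ depend on $K$ alone, and the order of the exponent cannot be improved for any $K$. In particular, the capacity functionals converge at rate $1/n$ uniformly over all compact subsets of a window, and the theorem from \cite{KMM} holds for an arbitrary closed set $\fF$. Since the error is relative, the inequality also applies to exponentially rare events. This lets us remove the window and derive Berry--Esseen bounds of order $1/n$ for the hull.

The idea of enclosing $n\fX_n$ between two convex sets comes from \cite{KMM}, and a coupling with a tessellation is used in \cite{RS}. First-order analysis of a thin layer along the boundary goes back to \cite{KR} and \cite{KW}. Related Poisson limits occur in the estimation of parameter-dependent supports, see \cite{CH}. What we add is the observation that the two enclosing sets can be taken to be polyhedral cells whose laws admit a multiplicative comparison with the limit, together with an integrated flatness estimate which needs no smoothness.

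Section~\ref{sec:boundary} introduces a more general model and describes the sample near $\partial K$. The main inequality and its optimality are proved in Section~\ref{sec:limit}. Section~\ref{sec:hulls} treats groups of affine maps and the corresponding hulls, and Section~\ref{sec:examples} contains examples. Two comparison lemmas for point processes are deferred to the Appendix.

\section{Random samples near the boundary of $K$}\label{sec:boundary}

Call a compact set $K\subset\R^d$ with nonempty interior a \emph{Lipschitz body} if each boundary point has an open neighbourhood $O$ such that, in suitable orthonormal coordinates $y=(y',y_d)$,
$$
K\cap O=\{y\in O:y_d\leq\psi(y')\}
$$
for a Lipschitz function $\psi:\R^{d-1}\to\R$. We refer to $(O,\psi)$ as a chart. If the functions $\psi$ can be chosen as differences of two convex Lipschitz functions, then $K$ is a \emph{d.c.\ body}. A convex Lipschitz function on a ball extends to such a function on $\R^{d-1}$. Hence all convex bodies, as well as all bodies with $C^{1,1}$ boundary, are d.c.

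The general model consists of the following objects.
\begin{itemize}
\item A Lipschitz body $K$. We put $\rho(y):=\dist(y,\partial K)$.
\item Independent copies $\xi_1,\xi_2,\dots$ of a random point $\xi\in K$ with density $f=\phi\rho^\alpha$, where $\alpha>-1$ and $\phi:K\to[0,\infty)$ is continuous. We put $b_n:=n^{1/(1+\alpha)}$.
\item A Euclidean space $E$ and a $C^2$ map $E\times\R^d\ni(w,y)\mapsto\Phi_w(y)\in\R^d$ such that $\Phi_0$ is the identity.
\end{itemize}
The letter $c$ stands for positive constants which depend only on these objects and may change from line to line. Define
$$
v_w(y):=\frac{\rm d}{{\rm d}s}\Phi_{sw}(y)\Big|_{s=0},\qquad \ell_\eta(w):=\langle v_w(\eta),u(\eta)\rangle,
$$
and note that $\ell_\eta$ is linear. Let $\sP$ be a Poisson process on $(0,\infty)\times\partial K$ with intensity $\mu({\rm d}t,{\rm d}\eta):=t^\alpha\phi(\eta)\dd t\,\sH({\rm d}\eta)$. We shall compare the random closed sets
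$$
X_n:=\big\{w\in E:\Phi_{w/b_n}(\Xi_n)\subset K\big\}
\quad\text{and}\quad
Z:=\bigcap_{(t,\eta)\in\sP}\big\{w\in E:\ell_\eta(w)\leq t\big\}.
$$
If $K$ is convex, $\xi$ is uniform and $\Phi_{(x,C)}(y)=\exp(-C)y-x$, then $X_n=n\fX_n$ and $Z=\ZK$.

It may help to describe the argument informally first. A sample point at depth $t/b_n$ below $\eta\in\partial K$ imposes on $w$ the constraint $\ell_\eta(w)\leq t$, up to a small change of $t$. This change depends on $w$, so the constraint is curved and one cannot expect closeness in total variation. For a monotone functional, however, the change may be replaced by its worst value $\pm\delta(\eta)$ over the window. The constraints then become flat, and shifting their intensity measure by $\delta(\eta)$ has a cost governed by the integral of $\delta$ over $\partial K$.

To estimate this integral, let $H_\eta:=\{y:\langle y-\eta,u(\eta)\rangle\leq0\}$ and
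$$
\omega_s(\eta):=\sup\big\{|\langle z,u(\eta)\rangle|:\|z\|<s,\ \eta+z\in K\triangle H_\eta\big\},\qquad s>0,
$$
where $\sup\varnothing:=0$. Since $K$ is closed, for $\|z\|<s$ we have
\begin{equation}\label{eq:flat}
\langle z,u(\eta)\rangle\leq-\omega_s(\eta)\quad\Longrightarrow\quad\eta+z\in K\quad\Longrightarrow\quad\langle z,u(\eta)\rangle\leq\omega_s(\eta).
\end{equation}

\begin{lemma}\label{lem:flat}
The integral $\int_{\partial K}\omega_s\dd\sH$ is $o(s)$ as $s\downarrow0$. If $K$ is a d.c.\ body, it does not exceed $cs^2$ for all $s>0$.
\end{lemma}

\begin{proof}
Cover $\partial K$ by finitely many charts. Since $\omega_s\leq s$, we may assume $s$ so small that each ball of radius $s$ centred on $\partial K$ lies in one of them. In such a chart write $\eta=(y',\psi(y'))$. If $\|z\|<s$ and $\eta+z\in K\triangle H_\eta$, then $z_d$ lies between $\langle\nabla\psi(y'),z'\rangle$ and $\psi(y'+z')-\psi(y')$. Therefore,
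$$
\omega_s(\eta)\leq r_s(y'):=\sup_{\|z'\|\leq s}\big|\psi(y'+z')-\psi(y')-\langle\nabla\psi(y'),z'\rangle\big|,
$$
and it suffices to integrate $r_s$ over a cube in $\R^{d-1}$. We have $r_s\leq2\Lip(\psi)s$, and $r_s/s\to0$ almost everywhere by Rademacher's theorem. Dominated convergence gives the first claim.

For the second claim we may assume that $\psi$ is convex, because $r_s$ is subadditive in $\psi$. Then the expression under the modulus is nonnegative and convex in $z'$. The ball of radius $s$ lies in the cross-polytope with vertices $\pm ae_i$, where $a:=s\sqrt d$ and $e_1,\dots,e_{d-1}$ is the standard basis. A convex function on a polytope is maximised at a vertex, whence
$$
r_s(y')\leq\sum_{i=1}^{d-1}\big(\psi(y'+ae_i)+\psi(y'-ae_i)-2\psi(y')\big).
$$
The $i$th summand equals $g(y'+ae_i)-g(y')$, where $g(y'):=\psi(y')-\psi(y'-ae_i)$ satisfies $|g|\leq\Lip(\psi)a$. Its integral over any segment parallel to $e_i$ thus telescopes and is at most $2\Lip(\psi)a^2$. It remains to apply Fubini's theorem.
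\end{proof}

By Lemma~\ref{lem:flat}, the nondecreasing function
$$
\kappa_0(s):=s+\sup_{y,\tilde y\in K,\ \|y-\tilde y\|\leq s}|\phi(y)-\phi(\tilde y)|+\sup_{0<\sigma\leq s}\frac1\sigma\int_{\partial K}\omega_\sigma\dd\sH
$$
tends to zero as $s\downarrow0$, and $\kappa_0(s)\leq cs$ if $K$ is d.c.\ and $\phi$ is Lipschitz.

The next lemma attaches to $\xi$ a foot point $\eta$ and a depth $S$. We project along finitely many fixed directions, chosen at random, so that no curvature terms appear.

\begin{lemma}\label{lem:coord}
There exist $s_0>0$, $\lambda\geq1$ and, on an extended probability space, a random element $(S,\eta)$ of $(0,\infty]\times\partial K$ with the following properties.
\begin{enumerate}[(i)]
\item Almost surely, $\rho(\xi)\geq\min(S,s_0)/\lambda$.
\item Almost surely on $\{S\leq s_0\}$, we have $\langle\eta-\xi,u(\eta)\rangle=S$ and $\|\eta-\xi\|\leq\lambda S$.
\item On $(0,s_0]\times\partial K$ the law of $(S,\eta)$ has a density $q$ with respect to ${\rm d}s\,\sH({\rm d}\eta)$, and
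$$
\int_0^s\int_{\partial K}\big|q(\sigma,\eta)-\sigma^\alpha\phi(\eta)\big|\,\sH({\rm d}\eta)\dd\sigma\leq cs^{1+\alpha}\kappa_0(2\lambda s),\qquad 0<s\leq s_0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take finitely many charts $(O_j,\psi_j)$ covering $\partial K$. Let $\Gamma_j$ be the graph of $\psi_j$, let $a_j$ be the vertical unit vector of the $j$th chart, and put $\lambda:=\max_j(1+\Lip(\psi_j)^2)^{1/2}$. Choose Lipschitz functions $\chi_j\geq0$ with compact supports in $O_j$ such that $\sum_j\chi_j\leq1$, with equality near $\partial K$. Take $s_0$ so small that equality holds within distance $s_0$ of $\partial K$, and that all points within distance $3\lambda s_0$ of $\supp\chi_j$ belong to $O_j$.

For $s>0$ and $\eta\in\Gamma_j$ with upward unit normal $u$, put $y_j(s,\eta):=\eta-sa_j/\langle a_j,u\rangle$. Then $y=y_j(s,\eta)$ satisfies
\begin{equation}\label{eq:yj}
\langle\eta-y,u\rangle=s,\qquad s\leq\|\eta-y\|\leq\lambda s,\qquad\dist(y,\Gamma_j)\geq s/\lambda.
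\end{equation}
The measure $\langle a_j,u\rangle\dd\sH$ on $\Gamma_j$ projects onto the Lebesgue measure on $a_j^\perp$. Hence the injective map $y_j$ carries ${\rm d}s\,\sH({\rm d}\eta)$ to the Lebesgue measure on the region below $\Gamma_j$.

Given $\xi$, draw the label $j$ with probability $\chi_j(\xi)$, and no label with the remaining probability. If $j$ is drawn, then almost surely $\xi=y_j(s,\eta)$ for a unique pair $(s,\eta)$. If, in addition, $s\leq s_0$, then $\eta\in\Gamma_j\cap O_j\subset\partial K$, and we take this pair as $(S,\eta)$. In all other cases let $S:=\infty$ and let $\eta$ be a fixed boundary point.

Part (ii) follows from \eqref{eq:yj}. Part (i) is trivial if $\rho(\xi)\geq s_0$. Otherwise some label $j$ is drawn, a boundary point nearest to $\xi$ lies in $O_j$ and so on $\Gamma_j$, and \eqref{eq:yj} applies again.

To prove (iii), extend $f$ by zero outside $K$ and note that
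$$
q(s,\eta)=\sum_{j:\,\eta\in O_j}(\chi_jf)\big(y_j(s,\eta)\big),\qquad
s^\alpha\phi(\eta)=\sum_{j:\,\eta\in O_j}\chi_j(\eta)\phi(\eta)s^\alpha.
$$
An index $j$ contributes only if $\eta$ or $y:=y_j(s,\eta)$ belongs to $\supp\chi_j$. In this case the ball of radius $2\lambda s_0$ around $y$ lies in $O_j$, so that $y\in K$ and $s/\lambda\leq\rho(y)\leq\lambda s$ by \eqref{eq:yj}. We claim that
$$
|\rho(y)-s|\leq\omega:=\omega_{2\lambda s}(\eta).
$$
Indeed, if $\omega<s$, then by \eqref{eq:flat} the open ball of radius $s-\omega$ around $y$ is contained in $K$. Thus $\rho(y)\geq s-\omega$. The bound $\rho(y)\leq s+\omega$ is clear if $s+\omega\geq\lambda s$. Otherwise, \eqref{eq:flat} shows that $y+ru(\eta)\notin K$ whenever $s+\omega<r<\lambda s$, and the bound follows.

Consequently, $|\rho(y)^\alpha-s^\alpha|\leq cs^{\alpha-1}\omega$ and
$$
\big|(\chi_jf)(y)-\chi_j(\eta)\phi(\eta)s^\alpha\big|\leq cs^\alpha\big(\kappa_0(\lambda s)+s^{-1}\omega_{2\lambda s}(\eta)\big).
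$$
Summing over $j$ and integrating gives (iii).
\end{proof}

\section{Error bounds for the set of admissible maps}\label{sec:limit}

By an \emph{increasing functional} we mean a map $F$ from the family of closed sets to $[0,\infty]$ which is Borel for the Fell topology and satisfies $F(A)\leq F(A')$ whenever $A\subset A'$. Examples are the volume and the indicators of hitting or containing a given compact set. No continuity is required.

\begin{theorem}\label{thm:main}
Let $\Xi_n$ be a uniform sample from a convex body $K$. There exist $c,\eps_0>0$, depending only on $K$, such that
\begin{equation}\label{eq:main}
e^{-cR^2/n}\,\E F(\ZK\cap B_R)\leq\E F\big((n\fX_n)\cap B_R\big)\leq e^{cR^2/n}\,\E F(\ZK\cap B_R)
\end{equation}
for all $n\in\NN$, all $1\leq R\leq\eps_0n$ and all increasing functionals $F$.
\end{theorem}

\begin{remark}
Monotonicity cannot be dropped. If $K$ is a ball, the section of $n\fX_n$ by $\R^d\times\{0\}$ is an intersection of balls, while the section of $\ZK$ is a polytope with nonempty interior. So there is no convergence in total variation.
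\end{remark}

\begin{corollary}\label{cor:fell}
Let $\fF$ be an arbitrary closed subset of $\RM$, let $R\geq1$, and let $L_0,\dots,L_m$ be compact subsets of $B_R$. Denote by $\mathcal A$ the family of closed sets which miss $L_0$ and hit each of $L_1,\dots,L_m$. Then
$$
\big|\Prob{(n\fX_n)\cap\fF\in\mathcal A}-\Prob{\ZK\cap\fF\in\mathcal A}\big|\leq cR^2/n,
$$
where $c$ depends only on $K$. In particular, $(n\fX_n)\cap\fF$ converges in distribution to $\ZK\cap\fF$.
\end{corollary}

\begin{proof}
For $R>\eps_0n$ the bound is trivial if $c$ is large. Otherwise, write the indicator of $\{A\cap\fF\in\mathcal A\}$ as the indicator that $A\cap\fF$ hits $L_1,\dots,L_m$ minus the indicator that it hits $L_0,\dots,L_m$. Both are increasing functionals of $A\cap B_R$. Two probabilities which agree up to a factor $e^{\pm\Delta}$ differ by at most $\Delta$, so \eqref{eq:main} gives the bound. Convergence of capacity functionals implies convergence in distribution, see Theorem~1.7.7 in \cite{Mol}.
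\end{proof}

Theorem~\ref{thm:main} is the case $\alpha=0$, $\kappa(s)=s$ of the following result.

\begin{theorem}\label{thm:general}
In the model of Section~\ref{sec:boundary}, put $\beta:=\min(1,1+\alpha)$. There exist $c,\eps_0>0$ and a function $\kappa$ with $\kappa(s)\to0$ as $s\downarrow0$ such that, for all $n\in\NN$, all $1\leq R\leq\eps_0b_n$ and all increasing functionals $F$,
$$
e^{-\Delta}\,\E F(Z\cap B_R)\leq\E F(X_n\cap B_R)\leq e^{\Delta}\,\E F(Z\cap B_R),\qquad
\Delta:=cR^{1+\alpha}\kappa(R/b_n)^\beta.
$$
If $K$ is a d.c.\ body and $\phi$ is Lipschitz, one can take $\kappa(s)=s$.
\end{theorem}

\begin{remark}
As in Corollary~\ref{cor:fell}, it follows that $X_n\cap\fF$ converges in distribution to $Z\cap\fF$ for every Lipschitz body and every closed $\fF\subset E$. For d.c.\ bodies and Lipschitz $\phi$, the error in a fixed window is $O(n^{-1/(1+\alpha)})$ if $\alpha\geq0$ and $O(1/n)$ if $\alpha\leq0$. For translations, the scaling and the limit are those found in \cite{Vis}, where for nonconvex $K$ the convergence is proved for the closed complements. Neither set of assumptions contains the other: \cite{Vis} admits some non-Lipschitz sets and less regular densities, which are not covered here.
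\end{remark}

The proof uses Lemmas~\ref{lem:poisson} and~\ref{lem:binomial}, and also the notation $\Pi_\nu$ and $\tv{\cdot}$, from the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $b:=b_n$. Since $\Phi$ is $C^2$, there is an $M\geq1$ such that, for $\|w\|\leq1$ and $y,\eta\in K$,
\begin{equation}\label{eq:taylor}
\begin{gathered}
\|\Phi_w(y)-y\|\leq M\|w\|,\qquad\|v_w(y)\|\leq M\|w\|,\\
\|\Phi_w(y)-y-v_w(\eta)\|\leq M\|w\|\big(\|w\|+\|y-\eta\|\big).
\end{gathered}
\end{equation}
Let $\eps_0\leq\min(1,s_0/(\lambda M))$. Put $T:=\lambda MR$, so that $T/b\leq s_0$. Further, put $c_1:=3\lambda^2M$ and $\kappa(s):=\kappa_0(c_1s)$, and abbreviate $\kappa:=\kappa(R/b)$. Note that $R/b\leq\kappa\leq c$. In the d.c.\ case with Lipschitz $\phi$ we have $\kappa(s)\leq cs$, so the last assertion of the theorem follows from the first.

\smallskip\noindent
{\sc Step 1.} We linearise the constraint imposed by one sample point. Let $(S,\eta)$ be as in Lemma~\ref{lem:coord}, let $t:=bS$, and let $\|w\|\leq R$. If $t>T$, then $\rho(\xi)\geq MR/b$, and so $\Phi_{w/b}(\xi)\in K$ by \eqref{eq:taylor}. Such a point imposes no constraint in $B_R$.

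Let $t\leq T$ and put $z:=\Phi_{w/b}(\xi)-\eta$. By Lemma~\ref{lem:coord}(ii) and \eqref{eq:taylor},
$$
\|z\|<c_1R/b\qquad\text{and}\qquad\big|b\langle z,u(\eta)\rangle-(\ell_\eta(w)-t)\big|\leq c_2R^2/b,
$$
where $c_2:=M(1+\lambda^2M)$. Define
$$
\delta(\eta):=c_2R^2/b+b\,\omega_{c_1R/b}(\eta),\qquad H(t,\eta):=\{w\in B_R:\ell_\eta(w)\leq t\}.
$$
Then \eqref{eq:flat} yields
\begin{equation}\label{eq:sandwich}
H(t-\delta(\eta),\eta)\subset\{w\in B_R:\Phi_{w/b}(\xi)\in K\}\subset H(t+\delta(\eta),\eta),
\end{equation}
and the definition of $\kappa_0$ gives
\begin{equation}\label{eq:delta}
\int_{\partial K}\delta\dd\sH\leq cR\kappa.
\end{equation}

\smallskip\noindent
{\sc Step 2.} We compare intensity measures. Apply Lemma~\ref{lem:coord} to the sample points independently, and let $\pi_n$ be the process of those pairs $(bS_i,\eta_i)$, $i\leq n$, for which $bS_i\leq T$. Denote its intensity measure by $\mu_n$ and the total mass of $\mu_n$ by $np$. Let $\mu_T$ be the restriction of $\mu$ to $(0,T]\times\partial K$. Substituting $t=b\sigma$ in Lemma~\ref{lem:coord}(iii) and using $n=b^{1+\alpha}$, we get
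\begin{equation}\label{eq:intensity}
\tv{\mu_n-\mu_T}\leq cR^{1+\alpha}\kappa\leq cR^{1+\alpha}\kappa^\beta.
\end{equation}
In particular, $p\leq c(R/b)^{1+\alpha}$, so that $p\leq1/2$ after decreasing $\eps_0$. Since $R\geq1$ and $R/b\leq\min(1,\kappa)$,
\begin{equation}\label{eq:np2}
np^2+1/n\leq cR^{1+\alpha}(R/b)^{1+\alpha}\leq cR^{1+\alpha}\kappa^\beta.
\end{equation}

Consider the shifts $\theta_\pm(t,\eta):=(t\pm\delta(\eta),\eta)$ of $\R\times\partial K$. With $k(t):=t^\alpha\one_{(0,T]}(t)$, the image measure $\theta_\pm\mu_T$ has density $k(t\mp\delta(\eta))\phi(\eta)$. For $a\geq0$,
$$
\int_\R|k(t\mp a)-k(t)|\dd t\leq
\begin{cases}
2T^\alpha a,&\alpha\geq0,\\
2a^{1+\alpha}/(1+\alpha),&\alpha<0.
\end{cases}
$$
Indeed, in the first case $k$ has total variation $2T^\alpha$. In the second case $k$ is nonincreasing on $(0,\infty)$, and the integral equals $2\int_0^ak(t)\dd t$. Now take $a=\delta(\eta)$, integrate over $\partial K$ and use \eqref{eq:delta}, together with Jensen's inequality if $\alpha<0$. In both cases $\tv{\theta_\pm\mu_T-\mu_T}\leq cR^{1+\alpha}\kappa^\beta$. Taking images does not increase the total variation norm, so \eqref{eq:intensity} implies
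\begin{equation}\label{eq:shift}
\tv{\theta_\pm\mu_n-\mu_T}\leq cR^{1+\alpha}\kappa^\beta.
\end{equation}

\smallskip\noindent
{\sc Step 3.} For a finite configuration $\pi$ in $\R\times\partial K$, put
$$
G(\pi):=F\Big(B_R\cap\bigcap_{(t,\eta)\in\pi}H(t,\eta)\Big).
$$
This function is nonnegative and does not increase when points are added. Since $|\ell_\eta|\leq T$ on $B_R$, we have $\E F(Z\cap B_R)=\E G(\Pi_{\mu_T})$. By Step~1,
$$
G(\theta_-\pi_n)\leq F(X_n\cap B_R)\leq G(\theta_+\pi_n)\quad\text{a.s.}
$$
The process $\theta_\pm\pi_n$ consists of a binomial number of independent identically distributed points and has intensity $\theta_\pm\mu_n$. Apply Lemma~\ref{lem:binomial} with \eqref{eq:np2}, and then Lemma~\ref{lem:poisson} with \eqref{eq:shift}. This shows that each of the numbers $\E G(\theta_\pm\pi_n)$ lies between $e^{-\Delta}\E G(\Pi_{\mu_T})$ and $e^{\Delta}\E G(\Pi_{\mu_T})$, which completes the proof.
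\end{proof}

The exponent in \eqref{eq:main} has the right order for every convex body, over the whole range of $R$. To see this, it suffices to test whether the sets contain a single point of norm $R$.

\begin{proposition}\label{prop:sharp}
In the setting of Theorem~\ref{thm:main}, let $x\in\R^d\setminus\{0\}$ and put $a:=\|x\|V_{d-1}(K|x^\perp)/V_d(K)$, where $K|x^\perp$ is the orthogonal projection of $K$ onto $x^\perp$. Then $a\geq\|x\|/c$ and
$$
\Prob{(x,0)\in\ZK}=e^{-a},\qquad\Prob{(x,0)\in n\fX_n}\leq e^{-a}\exp\Big(-\frac{a^2}{2dn}\Big),\quad n\in\NN.
$$
\end{proposition}

\begin{proof}
The bound on $a$ holds because $K$ contains a ball. The first probability equals $e^{-a}$, since the integral of $\langle-x,u(\eta)\rangle_+$ over $\partial K$ is $\|x\|V_{d-1}(K|x^\perp)$. Put
$$
g(s):=\big(V_d(K\cap(K+sx))/V_d(K)\big)^{1/d},\qquad s\geq0.
$$
By the Brunn--Minkowski inequality, $g$ is concave on its support. A chord of $K$ of length $l$ parallel to $x$ contributes $(l-s\|x\|)_+$ to the volume of the intersection, whence $g'(0+)=-a/d$. Thus $g(s)\leq(1-as/d)_+$. The second probability equals $g(1/n)^{dn}$, and it remains to use the inequality $(1-z)_+\leq e^{-z-z^2/2}$, $z\geq0$.
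\end{proof}

\section{$(K,\HH)$-hulls for groups of affine maps}\label{sec:hulls}

We return to a uniform sample from a convex body $K$ with the origin in its interior. Let $\Aff$ be a closed subgroup of the group of invertible affine maps, and let
$$
\HH:=\{h\in\Aff:|\det h|\leq1\},
$$
where $\det h$ is the determinant of the linear part of $h$. Thus $\HH=\Aff$ for translations, for rigid motions and for any other volume-preserving group. Some restriction of this kind is needed, since with all translations and dilations of a smooth body one obtains the ordinary convex hull, see Section~2 in \cite{KMM}. From now on constants may also depend on $\Aff$.

\subsection{Boundedness of the limiting cell}

Regard $w=(x,C)\in\RM$ as the vector field $y\mapsto Cy+x$, and let $\Exp(w)$ be the time-one map of its flow. Then $\det\Exp(w)=e^{\Tr C}$. The stabiliser $\Stab:=\{h\in\Aff:hK=K\}$ is a closed subgroup of $\Aff$, and its elements preserve volume. Let $\mathfrak m$ be the orthogonal complement of the Lie algebra of $\Stab$ in the Lie algebra of $\Aff$, and put
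$$
\fC:=\{(x,C)\in\mathfrak m:\Tr C\leq0\},\qquad Y:=\ZK\cap\fC.
$$
We use Theorem~\ref{thm:general} with $\Phi_w=\Exp(-w)$. For this choice, $\ell_\eta(x,C)=-\langle C\eta+x,u(\eta)\rangle$, the set $Z$ is again $\ZK$, and $X_n=\{w:\Xi_n\subset\Exp(w/n)K\}$. Write $\|A\|:=\sup_{w\in A\cup\{0\}}\|w\|$.

\begin{lemma}\label{lem:tail}
For each nonzero $w\in\fC$, the set $\{\eta\in\partial K:\ell_\eta(w)>0\}$ has positive measure. Furthermore, $\Prob{\|Y\|\geq r}\leq ce^{-r/c}$ for all $r\geq0$.
\end{lemma}

\begin{proof}
Assume that $w=(x,C)\in\fC$ satisfies $\ell_\eta(w)\leq0$ almost everywhere. By the divergence theorem,
$$
\int_{\partial K}\ell_\eta(w)\,\sH({\rm d}\eta)=-V_d(K)\Tr C\geq0.
$$
Hence $\Tr C=0$ and $\ell_\eta(w)=0$ almost everywhere. For a smooth function $g$ put $g_s:=g\circ\Exp(sw)$. The field $y\mapsto Cy+x$ is divergence free, so
$$
\frac{\rm d}{{\rm d}s}\int_Kg_s(y)\dd y=\int_K\langle\nabla g_s(y),Cy+x\rangle\dd y=-\int_{\partial K}g_s(\eta)\ell_\eta(w)\,\sH({\rm d}\eta)=0.
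$$
Since $\Exp(sw)$ preserves volume, every smooth $g$ has the same integral over $\Exp(sw)K$ as over $K$. Thus $\Exp(sw)\in\Stab$ for all $s$. As $w\in\mathfrak m$, this forces $w=0$.

The functionals $\ell_\eta$ are uniformly Lipschitz and the set of unit vectors in $\fC$ is compact. So there exist $\vartheta>0$ and finitely many sets $A_i\subset\partial K$ of positive measure such that each unit vector $w\in\fC$ satisfies $\ell_\eta(w)>\vartheta$ for all $\eta$ in one of them. If $\sP_K$ has a point in every set $(0,\vartheta r]\times A_i$, then $\|Y\|<r$. This fails with probability at most $ce^{-r/c}$.
\end{proof}

In particular, $Y$ is almost surely a polytope, since only finitely many of its defining hyperplanes meet any ball.

\subsection{Removing the window}

For $\eps>0$, put
$$
Y_n:=\big\{w\in\fC:\|w\|\leq\eps n,\ \Xi_n\subset\Exp(w/n)K\big\}.
$$
The next theorem shows that $Y_n$ describes all admissible maps and is globally close to $Y$.

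\begin{theorem}\label{thm:global}
For every sufficiently small fixed $\eps>0$, the following statements hold.
\begin{enumerate}[(i)]
\item With probability at least $1-ce^{-n/c}$,
$$
\{h\in\HH:\Xi_n\subset hK\}=\{\Exp(w/n)h':w\in Y_n,\ h'\in\Stab\}.
$$
\item For each $k\geq0$ there is a constant $c_k$ such that
$$
\big|\E F(Y_n)-\E F(Y)\big|\leq c_k/n
$$
for all $n\in\NN$ and all increasing functionals $F$ satisfying $F(A)\leq(1+\|A\|)^k$ on compact sets $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The right-hand side is always contained in the left-hand one. The map $(w,h')\mapsto\Exp(w)h'$ from $\mathfrak m\times\Stab$ to $\Aff$ has a bijective differential at $(0,{\rm id})$. Hence the image of $\{\|w\|<\eps\}\times\Stab$ contains an open neighbourhood $U$ of the identity in $\Aff$, and so it contains the open set $U\Stab\supseteq\Stab$.

For $\tau\in[1/2,1)$, the set $\HH_\tau:=\{h\in\HH:\tau K\subset hK\}$ is compact. Indeed, it is closed, and the inverses of its elements map $K/2$ into $K$ and have determinants of modulus at least one. As $\tau\uparrow1$, these sets decrease to $\{h\in\HH:K\subset hK\}$, which equals $\Stab$ by comparison of volumes. Thus $\HH_\tau\subset U\Stab$ for some $\tau<1$.

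Choose a polytope in the interior of $K$ which contains $\tau K$ in its interior. If $\Xi_n$ meets a sufficiently small fixed ball around each of its vertices, then $\tau K\subset\conv(\Xi_n)$. This happens with probability at least $1-ce^{-n/c}$. In this case every admissible $h\in\HH$ belongs to $\HH_\tau$, so that $h=\Exp(w/n)h'$ with $w\in\mathfrak m$, $\|w\|<\eps n$ and $h'\in\Stab$. Since $hK=\Exp(w/n)K$ and $|\det h|\leq1$, we have $w\in Y_n$.

(ii) By Lemma~\ref{lem:tail}, $\E F(Y)$ is bounded in terms of $k$, so we may assume that $\eps n\geq1$. Let $R_j:=2^jR_0$, where $R_0\in[1,2)$ is such that $R_J=\eps n$ for an integer $J\geq0$. For $1\leq j\leq J$, let $I_j(A)$ be the indicator of $A\cap B_{R_j}\not\subset B_{R_{j-1}}$. Then
$$
F(A\cap B_{\eps n})=F(A\cap B_{R_0})+\sum_{j=1}^J\Big(I_j(A)F(A\cap B_{R_j})-I_j(A)F(A\cap B_{R_{j-1}})\Big).
$$
Each of the two products in the $j$th summand is an increasing functional of $A\cap B_{R_j}$. By Lemma~\ref{lem:tail}, its expectation at $A=Y$ is at most $c_3(1+R_j)^ke^{-R_j/c_3}$, where $c_3$ does not depend on $\eps$. Let $\eps\leq\eps_0$, and apply Theorem~\ref{thm:general} with $R=R_j$ to these functionals evaluated at $A\cap\fC$. Their expectations at $Y_n$ and at $Y$ agree up to a factor $e^{\pm c_4R_j^2/n}$. If $\eps\leq1/(2c_3c_4)$, then
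$$
e^{c_4R_j^2/n}-1\leq\frac{c_4R_j^2}{n}\,e^{R_j/(2c_3)}.
$$
Treating the first term in the same way, we obtain
$$
\big|\E F(Y_n)-\E F(Y\cap B_{\eps n})\big|\leq\frac cn\sum_{j\geq0}R_j^2(1+R_j)^ke^{-R_j/(2c_3)}\leq\frac{c_k}n.
$$
Finally, $\E F(Y)-\E F(Y\cap B_{\eps n})$ lies between $0$ and $\E\big[(1+\|Y\|)^k\one\{\|Y\|>\eps n\}\big]$, which is exponentially small by Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Missed volume, vertices and the smallest covering copy}

Put $Q_n:=\conv_{K,\HH}(\Xi_n)$, and call $\xi_i$ a \emph{vertex} of $Q_n$ if it lies outside the $(K,\HH)$-hull of the other sample points. Denote by $N_n$ the number of vertices, and let
$$
D_n:=n\,\frac{V_d(K\setminus Q_n)}{V_d(K)},\qquad
\Lambda_n:=-n\log\inf\Big\{\frac{V_d(hK)}{V_d(K)}:h\in\Aff,\ \Xi_n\subset hK\Big\}.
$$
The limits are expressed through the functional
$$
W(A):=\frac1{V_d(K)}\int_{\partial K}\sup_{w\in A\cup\{0\}}\ell_\eta(w)\,\sH({\rm d}\eta).
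$$
Put $D:=W(Y)$ and $\Lambda:=\max\{-\Tr C:(x,C)\in Y\}$. Let $N$ be the number of points of $\sP_K$ whose removal changes $Y$. Almost surely, $N$ is the number of facets of the polytope $Y\subset\mathfrak m$ which do not lie in the relative boundary of $\fC$.

\begin{theorem}\label{thm:hull}
For every convex body $K$ and every closed group $\Aff$ as above, and for all $n\geq2$ and $k\in\NN$,
\begin{gather}
\sup_{s\in\R}\big|\Prob{D_n\leq s}-\Prob{D\leq s}\big|\leq\frac cn,\qquad\big|\E D_n^k-\E D^k\big|\leq\frac{c_k}n,\label{eq:missed}\\
\big|\E N_n-\E N\big|\leq\frac cn,\label{eq:vertices}\\
\sup_{s\in\R}\big|\Prob{\Lambda_n\leq s}-\Prob{\Lambda\leq s}\big|\leq\frac cn.\label{eq:smallest}
\end{gather}
\end{theorem}

\begin{proof}
The infimum in $\Lambda_n$ may be taken over $\HH$, because the identity is admissible. On the event from Theorem~\ref{thm:global}(i) we therefore have $\Lambda_n=\max\{-\Tr C:(x,C)\in Y_n\}$. The indicator that a set contains a point $(x,C)$ with $-\Tr C>s$ is increasing, so \eqref{eq:smallest} follows from Theorem~\ref{thm:global}(ii).

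On the same event $D_n=W_n(Y_n)$, where
$$
W_n(A):=n\,\Prob{\xi\notin\Exp(w/n)K\text{ for some }w\in A}
$$
is an increasing functional of the deterministic set $A$. We claim that, for all compact $A$,
\begin{equation}\label{eq:Wn}
W_n(A)\leq c(1+\|A\|),\qquad|W_n(A)-W(A)|\leq c(1+\|A\|)^2/n.
\end{equation}
Put $R:=\max(1,\|A\|)$. If $R>\eps n$, both bounds follow from $W_n\leq n$ and $W(A)\leq c\|A\|$. Let $R\leq\eps n$, and note that
$$
\Prob{A\subset X_n}=(1-W_n(A)/n)^n,\qquad\Prob{A\subset\ZK}=e^{-W(A)}.
$$
By Theorem~\ref{thm:general}, the number $a:=-n\log(1-W_n(A)/n)$ satisfies $|a-W(A)|\leq cR^2/n$. In particular, $a\leq cR$. Since $0\leq a-W_n(A)\leq a^2/(2n)$, we obtain \eqref{eq:Wn}.

Recall that $0\leq D_n\leq n$. By Theorem~\ref{thm:global}, applied to a constant multiple of $W_n^k$, we have $\E D_n^k=\E W_n(Y)^k+O(1/n)$. By \eqref{eq:Wn} and Lemma~\ref{lem:tail}, $\E W_n(Y)^k=\E D^k+O(1/n)$. This proves the second bound in \eqref{eq:missed}. Efron's argument \cite{Efr} and the Mecke formula give, respectively,
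$$
\E N_n=n\,\Prob{\xi_n\notin Q_{n-1}}=\frac n{n-1}\,\E D_{n-1}\qquad\text{and}\qquad\E N=\E W(Y),
$$
whence \eqref{eq:vertices}.

It remains to prove the first bound in \eqref{eq:missed}. By Theorem~\ref{thm:global}, the distribution functions of $D_n$ and $W_n(Y)$ differ by at most $c/n$. If $\fC=\{0\}$, then $W_n(Y)=D=0$ and we are done. Otherwise, in view of \eqref{eq:Wn}, it suffices to check that
\begin{equation}\label{eq:anti}
\sup_{s\in\R}\Prob{|D-s|\leq c(1+\|Y\|)^2/n}=O(1/n).
\end{equation}

For $\delta>0$, define $Y^\delta$ in the same way as $Y$, with each point $(t,\eta)\in\sP_K$ replaced by $(t+\delta,\eta)$. Then $Y^\delta\supseteq Y+(\delta/M)(\fC\cap B_1)$, with $M$ from \eqref{eq:taylor}. The functional $W$ is Minkowski additive and positively homogeneous on compact sets containing the origin. Hence $W(Y^\delta)\geq D+\gamma\delta$, where $\gamma:=W(\fC\cap B_1)/M$ is positive by Lemma~\ref{lem:tail}. On the other hand, $Y^\delta$ has the conditional law of $Y$ given that $\sP_K$ has no points with $t\leq\delta$. This event has probability $e^{-\sigma\delta}$, where $\sigma:=\sH(\partial K)/V_d(K)$. Taking $\delta=a/\gamma$ with $a>0$, we get
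$$
\Prob{D>s-a,\ \|Y\|\geq r}\leq\Prob{W(Y^\delta)>s,\ \|Y^\delta\|\geq r}\leq e^{\sigma a/\gamma}\,\Prob{D>s,\ \|Y\|\geq r}.
$$
Consequently, for all $s\in\R$ and $r\geq0$,
$$
\Prob{s-a<D\leq s,\ \|Y\|\geq r}\leq\min\big(1,e^{\sigma a/\gamma}-1\big)\Prob{\|Y\|\geq r}\leq\frac{2\sigma a}\gamma\,\Prob{\|Y\|\geq r}.
$$
Split the event in \eqref{eq:anti} according to $r\leq\|Y\|<r+1$, $r=0,1,\dots$, and use the last bound for an interval of length $a=3c(2+r)^2/n$ centred at $s$. By Lemma~\ref{lem:tail}, the sum over $r$ is $O(1/n)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The critical size of the window]
By Theorem~\ref{thm:main}, the approximation is valid in windows of radius $o(\sqrt n)$. In general it breaks down at radius $\sqrt n$, even for events of probability one. Let $K=[-1,1]^d$, let $x=re_1$ and $C=re_1e_1^\top$, where $0<r\leq n$. Then $\langle C\eta+x,u(\eta)\rangle\geq0$ on $\partial K$, so that $(x,C)\in\ZK$ almost surely. On the other hand, with $s:=r/n$,
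$$
\exp(C/n)(K+x/n)=[-e^s(1-s),e^s(1+s)]\times[-1,1]^{d-1}.
$$
Since $e^s(1-s)\leq1-s^2/2$, we have $\Prob{(x,C)\in n\fX_n}\leq e^{-r^2/(4n)}$.
\end{example}

\begin{example}[Translations]
Let $\Aff$ be the group of translations. Then $\fC\cong\R^d$ and $Y$ is, up to reflection, the zero cell studied in \cite{MM}. Apply Theorem~\ref{thm:global} to powers of the intrinsic volumes of $\conv(A)$. Since admissible translations have length at most the diameter of $K$, the exceptional event in part~(i) is negligible. Hence all moments of the intrinsic volumes of $n\{x:\Xi_n\subset K+x\}$ converge at rate $1/n$. By Proposition~\ref{prop:sharp}, the rate in Theorem~\ref{thm:global}(ii) is optimal for this group and every $K$.

Furthermore, \eqref{eq:vertices} holds without strict convexity or smoothness. If $K$ is a disc, then $Y$ is the zero cell of an isotropic Poisson line process, which has $\pi^2/2$ edges on average, see Section~10.4 in \cite{SW}. Thus the limit found in \cite{FKV} takes the form $\E N_n=\pi^2/2+O(1/n)$.
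\end{example}

\begin{example}[Special linear group]
Let $K$ be the unit disc and let $\Aff=\mathbb{SL}_2$. Then $Q_n$ is the intersection of all centred ellipses of area $\pi$ which contain the sample. The stabiliser is $\mathbb{SO}_2$, and $\fC$ consists of the pairs $(0,C)$ with
$$
C=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad a,b\in\R.
$$
For $\eta=(\cos\vartheta,\sin\vartheta)$ we have $\ell_\eta(0,C)=-a\cos2\vartheta-b\sin2\vartheta$. Therefore $Y$ is again an isotropic zero cell in the plane, and
$$
\E N_n=\frac{\pi^2}2+O(n^{-1}),\qquad\E V_2(K\setminus Q_n)=\frac{\pi^3}{2n}+O(n^{-2}).
$$
\end{example}

\begin{example}[Smallest enclosing ellipsoids and simplices]
Let $\Aff$ be the full affine group and let $K$ be the unit ball. If $\mathcal E_n$ is the ellipsoid of minimal volume containing $\Xi_n$, then $\Lambda_n=n\log(V_d(K)/V_d(\mathcal E_n))$. By \eqref{eq:smallest}, the law of $\Lambda_n$ is within Kolmogorov distance $c/n$ of the law of
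$$
\max\big\{\Tr C:x\in\R^d,\ C=C^\top,\ \langle C\eta+x,\eta\rangle\leq t\text{ for all }(t,\eta)\in\sP_K\big\}.
$$
If $K$ is a simplex, \eqref{eq:smallest} gives a bound of the same order for the smallest simplex containing the sample.
\end{example}

\section{Appendix}

The two lemmas below are elementary variants of classical facts on Poisson approximation. We include their proofs because we need the multiplicative form. Denote by $\Pi_\nu$ a Poisson process with finite intensity measure $\nu$, and by $\tv{\cdot}$ the total mass of the variation of a signed measure. Let $G$ be a measurable function from finite point configurations to $[0,\infty]$ which does not increase when points are added.

\begin{lemma}\label{lem:poisson}
For all finite measures $\nu$ and $\nu'$,
$$
\E G(\Pi_\nu)\leq e^{\tv{\nu-\nu'}}\,\E G(\Pi_{\nu'}).
$$
\end{lemma}

\begin{proof}
Put $\nu_0:=\nu\wedge\nu'$. Both processes can be obtained by adding an independent Poisson process to $\Pi_{\nu_0}$. By monotonicity, $\E G(\Pi_\nu)\leq\E G(\Pi_{\nu_0})$. In the case of $\Pi_{\nu'}$, the added process is empty with probability at least $e^{-\tv{\nu-\nu'}}$. Since $G\geq0$, it follows that $\E G(\Pi_{\nu'})\geq e^{-\tv{\nu-\nu'}}\E G(\Pi_{\nu_0})$.
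\end{proof}

\begin{lemma}\label{lem:binomial}
Let $\pi$ consist of independent identically distributed points, whose number is independent of their positions and is binomial with parameters $n$ and $p\leq1/2$. If $\nu$ is the intensity measure of $\pi$, then
$$
e^{-np^2}\,\E G(\Pi_\nu)\leq\E G(\pi)\leq e^{np^2+1/n}\,\E G(\Pi_\nu).
$$
\end{lemma}

\begin{proof}
Since $1-p\geq e^{-p-p^2}$, a Bernoulli variable with parameter $p$ is stochastically dominated by a Poisson variable with mean $p+p^2$. So $\pi$ can be realised as a part of $\Pi_{(1+p)\nu}$, and $\E G(\pi)\geq\E G(\Pi_{(1+p)\nu})$. As $\tv{p\nu}=np^2$, Lemma~\ref{lem:poisson} gives the lower bound.

Given the number of points, $\pi$ and $\Pi_\nu$ have the same law. The ratio of the probabilities that they have $k\leq n$ points equals
$$
(1-p)^{n-k}e^{np}\prod_{j=0}^{k-1}\Big(1-\frac jn\Big)\leq\exp\Big(kp-\frac{k(k-1)}{2n}\Big)\leq\exp\Big(\frac n2\Big(p+\frac1{2n}\Big)^2\Big)\leq e^{np^2+1/n}.
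$$
This yields the upper bound.
\end{proof}

\end{document}
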